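\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\widehat A_\varepsilon}
\newcommand{\fa}{\mathfrak a_\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolic systems in a bounded domain]{Homogenization of hyperbolic systems in~a~bounded domain: sharp operator error estimates and a dispersive approximation for~finite energy data}
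\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a bounded domain $\OO\subset\R^d$ of class $C^{1,1}$, we consider the system
$Q(x/\eps)\partial_t^2u+b(\D)^*g(x/\eps)b(\D)u=0$ with the Dirichlet condition. The periodic matrices $g$ and $Q$ are only assumed to be bounded and positive definite. We prove that every solution of unit energy stays within $C\eps(1+|t|)$, in $L_2(\OO)$, of the solution of a nonlocal Dirichlet problem whose symbol does not depend on $x$ and is given by the Bloch dispersion relation. Thus, an effective description in a domain holds at all frequencies $o(\eps^{-1})$. For the classical effective operator, the same error bound is obtained with the smoothness of data that is optimal in $\R^d$: $H^2$ in general, and $H^{3/2}$ if the dispersion relation has no cubic term. Schr\"odinger-type systems are also treated. Examples show that these two exponents and the linear growth in $t$ are sharp. The proofs rest on two-parametric estimates for the generalized resolvent.
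\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about homogenization of evolution equations with rapidly oscillating periodic coefficients. For the general theory, see the books \cite{BeLP,ZhKO}.

\subsection{Statement of the problem}
Let $\OO\subset\R^d$, $d\ge1$, be a bounded domain of class $C^{1,1}$. For a periodic function $f$, put $f^\eps(x)=f(x/\eps)$. Let $A_\eps$ be the strongly elliptic operator $b(\D)^*g^\eps b(\D)$ in $L_2(\OO;\C^n)$ with the Dirichlet condition. We study the problem
\begin{equation}\label{wave}
Q^\eps\partial_t^2u_\eps+A_\eps u_\eps=0,\qquad u_\eps|_{t=0}=\varphi,\quad Q^\eps\partial_tu_\eps|_{t=0}=\psi .
\end{equation}
The matrices $g$ and $Q$ are bounded and positive definite, and the mean value of $Q$ is normalized to be the identity. The equations of acoustics and of elasticity in a periodic composite have this form.

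For fixed data, $u_\eps$ tends to the solution of the wave equation for the effective operator $A^0=b(\D)^*g^0b(\D)$. {\it The problem is to find how the error depends on $\eps$, on $t$, and on the smoothness of the data, and to describe $u_\eps$ at the frequencies where $A^0$ is no longer adequate.}

\subsection{A survey of known results}
Operator error estimates for the resolvent in $\R^d$ go back to M.~Sh.~Birman and T.~A.~Suslina \cite{BSu03}. The dependence on the spectral parameter $\zeta=|\zeta|e^{i\phi}$ was traced by Suslina \cite{Su16} and, for generalized resolvents of operators with lower order terms, by Yu.~M.~Meshkova and Suslina \cite{MSu}. For the operators in $\R^d$ and $|\zeta|\ge1$, the result of \cite{MSu} gives
\begin{equation}\label{MSu}
\|(A_\eps-\zeta Q^\eps)^{-1}-(A^0-\zeta I)^{-1}\|_{L_2\to L_2}\le Cc(\phi)^2\eps|\zeta|^{-1/2},
\end{equation}
where $c(\phi)\asymp1/\sin(\phi/2)$. For a bounded domain, an analog with a higher power of $c(\phi)$ is contained in \cite{Su16}.

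Evolution equations in $\R^d$ are well understood. Let $Q=\mathbf 1$. The estimate
\begin{equation}\label{known}
\|\cos(tA_\eps^{1/2})-\cos(t(A^0)^{1/2})\|_{H^s\to L_2}\le C\eps(1+|t|)^a
\end{equation}
with $s=2$, $a=1$, and its analog for $e^{-itA_\eps}$ with $s=3$, were proved in \cite{BSu08}; for the operator sine, see \cite{M21}. Suslina \cite{Su17} and M.~A.~Dorodnyi and Suslina \cite{DSu18,DSu21} showed that these exponents are sharp in general. They also found that, if the dispersion relation has no cubic term, then \eqref{known} holds with $s=3/2$, $a=1/2$, and the estimate for $e^{-itA_\eps}$ holds with $s=2$. This case includes all scalar equations with real coefficients. For higher frequencies or longer times one needs dispersive effective equations; see \cite{SaSy,DLS,BG,DGR}. All these results concern the whole space.

Less is known in a bounded domain. For systems, possibly with lower order terms, Meshkova \cite{M20} proved \eqref{known} with $a=5$ for data in $\Dom(A^0)^2$, that is, with $s=4$. For scalar equations with real coefficients, F.~Lin and Z.~Shen \cite{LS} obtained energy estimates with Dirichlet correctors, which correspond to $s=2$, $a=1$. Higher order descriptions that take the boundary into account are available for $d=1$; see \cite{CZ,CG}.

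A neighboring subject is the behavior of eigenfunctions and waves near the boundary. C.~Kenig, Lin, and Shen \cite{KLS} obtained uniform bounds for the boundary flux for eigenvalues $\lambda\le C\eps^{-1}$. Uniform boundary observability was proved up to $\lambda\sim\eps^{-2/3}$ in \cite{LS}, up to $\eps^{-1}$ in \cite{GWW}, and up to $\eps^{-4/3}$ in \cite{HZ}. For a smooth oscillating density and interior observation, G.~Lebeau \cite{Le} reached $\eps^{-2}$ by means of Bloch waves.

To our knowledge, two questions have remained open. Do the Sobolev exponents that are sharp in $\R^d$ persist in a bounded domain? Can a dispersive effective equation be posed in a multidimensional domain and justified by an error estimate?

\subsection{Main results}
We answer both questions affirmatively for the Dirichlet condition. Let $\mu(\xi)=\mu_2(\xi)+\mu_3(\xi)+\dots$ be the Hermitian $(n\times n)$-matrix that describes the first $n$ Bloch bands near $\xi=0$; here $\mu_2$ is the symbol of $A^0$. We continue $\mu$ by $\mu_2$ away from the origin and restrict the quadratic form of the multiplier $\eps^{-2}\mu(\eps\D)$ to $H_0^1(\OO)$. This defines an operator $\hA$. No additional boundary condition is imposed.

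Our main result is that the solution $\widehat u_\eps$ of the wave equation for $\hA$ satisfies
\begin{equation}\label{intro1}
\|u_\eps(t)-\widehat u_\eps(t)\|_{L_2(\OO)}\le C\eps(1+|t|)\bigl(\|\nabla\varphi\|_{L_2(\OO)}+\|\psi\|_{L_2(\OO)}\bigr)
\end{equation}
for all data of finite energy. Its stationary counterpart is the estimate
\begin{equation}\label{intro2}
\|(A_\eps-\zeta Q^\eps)^{-1}-(\hA-\zeta I)^{-1}\|_{L_2(\OO)\to L_2(\OO)}\le Cc(\phi)\eps|\zeta|^{-1/2},\quad \Im\sqrt\zeta\ge1,
\end{equation}
in which $c(\phi)$ enters to the first power.

For the classical effective operator in $\OO$, we prove \eqref{known} with $a=1$ and $s=2$ for all systems, and with $s=3/2$ if $\mu_3=0$. The corresponding exponents for the Schr\"odinger group are $3$ and $2$. We show that the exponents $2$ and $3/2$ in \eqref{known} cannot be lowered. In contrast to the case of $\R^d$, the exponent $a=1$ cannot be lowered even if $\mu_3=0$.

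\subsection{Method}
Following \cite{MSu}, we seek two-parametric estimates for the generalized resolvent. Two of our steps resemble the scheme of that paper, which extends that of \cite{Su16}. There, an estimate is first proved for a bounded spectral parameter, uniformly in an auxiliary parameter $\vartheta$ that carries the terms lacking scale invariance. A dilation then makes the estimate two-parametric. The generalized resolvents are compared through an identity in which the oscillation of the density is measured in $H^{-1}$.

In our problem it is the boundary that lacks scale invariance, and $\vartheta$ is the size of the curvature of the dilated domain. The estimate for bounded $\zeta$ says that a function supported in this domain is controlled near the boundary by its image under the effective operator on the whole space, even when $\zeta$ lies on the spectrum. We combine it with the classical Rellich multiplier (cf.\ \cite{LLT}), which applies to $\hA$ because the symbol does not depend on $x$.

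Bloch waves intertwine the original and the dispersive operators in $\R^d$ exactly. In $\OO$ this leaves a defect concentrated in a layer of width $O(\eps)$. By duality, the resolvent identity transfers the estimates in the layer from $\hA$ to $A_\eps$. The defect then becomes $\eps$ times a product of two factors that are square integrable in time, as in T.~Kato's theory of smooth perturbations \cite{K66}. In $\R^d$, a passage from resolvent estimates to hyperbolic ones by a Duhamel-type formula was used in \cite{M23}.

\subsection{Plan of the paper}
The operators are introduced in Section~\ref{S1}, and auxiliary facts are collected in Section~\ref{S2}. The results are stated in Section~\ref{S3}. Section~\ref{S4} deals with the effective operators near the boundary. The theorems are proved in Sections~\ref{S5}--\ref{S7}. Sharpness is discussed in Section~\ref{S8}, and applications in Section~\ref{S9}.

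\subsection{Notation}
We put $\D=-i\nabla=(D_1,\dots,D_d)$ and denote the Fourier transformation by $\mathcal F$. A bar denotes the mean value of a periodic function, and $z^*$ is the complex conjugate of $z$. We usually omit $\C^n$ in the notation of function spaces. \emph{Functions on $\OO$ are always extended by zero.} By $\|\cdot\|$ and $(\cdot,\cdot)$ we denote the norm and the inner product in $L_2(\R^d)$, and by $\|\cdot\|_\partial$ the norm in $L_2(\partial\OO)$. Next, $\nu$ is the outer unit normal, $dS$ is the surface measure on $\partial\OO$, and
$$
\|f\|_{-1}=\sup\{|(f,v)|:\ v\in H_0^1(\OO),\ \|\nabla v\|=1\}.
$$
Positive constants $C$, $c$ depend only on $b$, $g$, $Q$, $\OO$, and the cut-off fixed in Subsection~\ref{ss:disp}.

\section{The class of operators. The effective operators}\label{S1}

\subsection{The operators $A_\eps$ and $B_\eps$}
After a linear change of variables, the lattice of periods is $\mathbb Z^d$, with the cell $\Omega=(0,1)^d$. By $\widetilde H^1(\Omega)$ we denote the periodic Sobolev space. Let $b(\D)=\sum_lb_lD_l$, where the $b_l$ are constant $(m\times n)$-matrices such that $b(\xi)^*b(\xi)\ge\alpha_0|\xi|^2\mathbf 1_n$ for $\xi\in\R^d$, with $\alpha_0>0$. Let $g$ and $Q$ be measurable periodic Hermitian matrices of sizes $m\times m$ and $n\times n$, bounded and uniformly positive definite. Taking $\overline Q^{1/2}u$ as the new unknown, we assume that $\overline Q=\mathbf 1_n$.

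The form $\fa[u,v]=(g^\eps b(\D)u,b(\D)v)$ satisfies
\begin{equation}\label{coerc}
c_*\|\nabla u\|^2\le\fa[u,u]\le C\|\nabla u\|^2,\quad u\in H^1(\R^d),\qquad c_*=\alpha_0\|g^{-1}\|_{L_\infty}^{-1}.
\end{equation}
Its restriction to $H_0^1(\OO)$ generates the operator $A_\eps$ in $L_2(\OO)$. The operator $B_\eps=(Q^\eps)^{-1}A_\eps$ is selfadjoint with respect to $(u,v)_Q=(Q^\eps u,v)$. Its spectrum is discrete, and $B_\eps\ge c$. The solution of \eqref{wave} is
$$
u_\eps(t)=\cos(tB_\eps^{1/2})\varphi+B_\eps^{-1/2}\sin(tB_\eps^{1/2})(Q^\eps)^{-1}\psi .
$$

\subsection{The effective operator $A^0$}
Let $\Lambda$ be a periodic solution of the equation $b(\D)^*g(b(\D)\Lambda+\mathbf 1_m)=0$. The effective matrix is
$$
g^0=\overline{(b(\D)\Lambda+\mathbf 1_m)^*g(b(\D)\Lambda+\mathbf 1_m)}.
$$
We have $b(\xi)^*g^0b(\xi)\ge c_*|\xi|^2\mathbf 1_n$. The operator $A^0=b(\D)^*g^0b(\D)$ with the Dirichlet condition has the domain $H^2(\OO)\cap H_0^1(\OO)$, and $\|u\|_{H^2(\OO)}\le C\|A^0u\|$; see \cite[Chapter~4]{McL}. We put $\mathcal H^s=\Dom(A^0)^{s/2}$, with the norm $\|(A^0)^{s/2}u\|$. For $1\le s\le2$ this is the space $H^s(\OO)\cap H_0^1(\OO)$.

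\subsection{The dispersion matrix}
Let $A(\xi)=\sum_{j,l}b_j^*(D_j+\xi_j)\,g\,b_l(D_l+\xi_l)$ act on periodic functions. The next statement is standard; cf.\ \cite[Chapter~VII]{K} and \cite{BSu03}.

\begin{lemma}\label{L:Bloch}
For some $t_0>0$ there are $(n\times n)$-matrices $\Phi(\cdot,\xi)\in\widetilde H^1(\Omega)$ and $\mu(\xi)$, holomorphic in the complex ball $|\xi|<t_0$, such that
\begin{equation}\label{Bloch}
A(\xi)\Phi(\cdot,\xi)=Q\Phi(\cdot,\xi)\mu(\xi),\qquad\Phi(\cdot,0)=\mathbf 1_n .
\end{equation}
The matrix $\mu(\xi)$ is Hermitian for real $\xi$. Its expansion in homogeneous polynomials is $\mu=\mu_2+\mu_3+\dots$, where $\mu_2(\xi)=b(\xi)^*g^0b(\xi)$.
\end{lemma}

\begin{proof}
Zero is an isolated eigenvalue of $Q^{-1}A(0)$, and its eigenspace consists of constants. As a map from $\widetilde H^1(\Omega)$ to its dual, $A(\xi)-\lambda Q$ is a polynomial in $\xi$; it is invertible if $\lambda$ lies on a small circle about zero and $\xi$ is small. Hence the corresponding Riesz projection $F(\xi):L_2(\Omega)\to\widetilde H^1(\Omega)$ is holomorphic and has rank $n$. Put $\Psi=F(\xi)\mathbf 1_n$ and $\Phi=\Psi\,(\overline{Q\Psi})^{-1/2}$. The columns of $\Phi$ form a basis of the range of $F(\xi)$, which gives \eqref{Bloch} with holomorphic $\mu$.

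For real $\xi$ the projection is $Q$-orthogonal. Therefore $\overline{\Phi^*Q\Phi}=\mathbf 1_n$ and
$$
\mu(\xi)=\overline{(b(\D+\xi)\Phi)^*g\,b(\D+\xi)\Phi}=O(|\xi|^2).
$$
The terms of first order in \eqref{Bloch} show that $b(\D+\xi)\Phi=(b(\D)\Lambda+\mathbf 1_m)b(\xi)+O(|\xi|^2)$ in $L_2(\Omega)$. This yields the formula for $\mu_2$.
\end{proof}

From now on, $\Phi$ and $\mu$ are the matrices constructed in this proof. We put
\begin{equation}\label{p}
p=2\ \text{ if }\mu_3\equiv0,\qquad p=1\ \text{ otherwise}.
\end{equation}

\subsection{The dispersive effective operator $\hA$}\label{ss:disp}
Fix $\chi\in C_0^\infty(\{|\eta|<2\})$ such that $0\le\chi\le1$ and $\chi(\eta)=1$ for $|\eta|\le1$. Let $0<\sigma\le\min\{1,t_0/4\}$. The number $\sigma$ will be fixed in Subsection~\ref{ss:two}; any sufficiently small value is suitable. Put
$$
L(\xi)=\mu_2(\xi)+\chi(\xi/\sigma)\bigl(\mu(\xi)-\mu_2(\xi)\bigr),\qquad L_\eps(\xi)=\eps^{-2}L(\eps\xi),\qquad \ell=\eps/\sigma .
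$$
Then
\begin{equation}\label{Lr}
L_\eps(\xi)=\mu_2(\xi)+\sigma\ell^{-2}r(\ell\xi),\qquad r(\eta)=\sigma^{-3}\chi(\eta)(\mu-\mu_2)(\sigma\eta).
\end{equation}
Taylor's formula for $\mu-\mu_2$ gives $r(\eta)=\sum_{j,l}\eta_j\eta_lq_{jl}(\eta)$, where the matrices $q_{jl}=q_{lj}$ are Hermitian and $q_{jl}(\eta)=O(|\eta|^p)$. The functions $r$ and $q_{jl}$ stay in a bounded subset of $C_0^\infty(\R^d)$ as $\sigma\to0$. Thus,
\begin{equation}\label{LK}
L_\eps(\D)=\sum_{j,l}D_jK_{jl}D_l,\qquad K_{jl}=\tfrac12\partial_j\partial_l\mu_2+\sigma q_{jl}(\ell\D).
\end{equation}
We take $\sigma$ so small that $\frac12c_*|\xi|^2\mathbf 1_n\le L_\eps(\xi)\le C|\xi|^2\mathbf 1_n$.

Let $\hA$ be the selfadjoint operator in $L_2(\OO)$ generated by the form $(L_\eps\mathcal Fu,\mathcal Fu)$, $u\in H_0^1(\OO)$. In other words,
$$
\hA u=A^0u+\sigma\ell^{-2}\bigl(r(\ell\D)u\bigr)\big|_\OO,\qquad u\in\Dom\hA=\mathcal H^2 .
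$$
So $\hA$ is the sum of $A^0$ and a truncated convolution with a kernel of width $O(\eps)$. Uniformly in $\eps$, we have
\begin{equation}\label{equiv}
\begin{gathered}
\|\hA^{1/2}u\|\asymp\|B_\eps^{1/2}u\|\asymp\|\nabla u\|,\\
\|\hA^{-1/2}f\|\asymp\|f\|_{-1},\qquad\|B_\eps^{-1/2}f\|\asymp\|Q^\eps f\|_{-1}.
\end{gathered}
\end{equation}

\subsection{The operator $J$}
For a matrix $\Theta(y,\eta)$ periodic in $y$, put
$$
(\Op(\Theta)f)(x)=(2\pi)^{-d/2}\int e^{i\langle x,\xi\rangle}\Theta(x/\eps,\ell\xi)(\mathcal Ff)(\xi)\,d\xi .
$$
Let $W=\Op(\Theta_0)$, where $\Theta_0(y,\eta)=\Phi(y,\sigma\eta)\chi(2\eta)$. Let $\varrho(x)=\dist(x,\partial\OO)$, $x\in\R^d$. Put $\theta=\min\{1,\varrho/\ell\}$ in $\OO$ and $\theta=0$ outside $\OO$. We define
$$
J=\theta W .
$$
This operator plays the role of the identity plus a corrector.

\section{Auxiliary statements}\label{S2}

\subsection{Weights}
Let $N=2n+1$. For $\delta>0$, put $w_\delta=(1+\varrho/\delta)^{-N}$. Then
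\begin{equation}\label{wprop}
w_\delta(x)\le(1+|x-y|/\delta)^Nw_\delta(y),\qquad|\nabla w_\delta|\le N\delta^{-1}w_\delta,
\end{equation}
and $w_\delta$ increases with $\delta$. We use the standard trace and Friedrichs inequalities in a strip: for all $s>0$,
\begin{align}
&\|v\|_\partial^2+s^{-1}\int_{\varrho<s}|v|^2\,dx\le C\|v\|\,\|v\|_{H^1(\R^d)},&&v\in H^1(\R^d),\label{strip1}\\
&\int_{\varrho<s}|v|^2\,dx\le Cs^2\int_{\varrho<Cs}|\nabla v|^2\,dx,&&v\in H_0^1(\OO).\label{strip2}
\end{align}
Put $\|v\|_{1,\delta}=\|\nabla v\|+\delta^{-1}\|v\|$, and let $\|\cdot\|_{-1,\delta}$ be the dual norm on $H^{-1}(\R^d)$. Summing over $s=2^j\ell$, $j\ge0$, we get
\begin{align}
&\|v\|_\partial+\ell^{-1/2}\|w_\ell v\|\le C\delta^{1/2}\|v\|_{1,\delta},&&v\in H^1(\R^d),\ \ \delta\le1,\label{trace}\\
&\|w_\ell^2v\|\le C\ell\|w_\ell\nabla v\|,&&v\in H_0^1(\OO).\label{hardy}
\end{align}
The size of a function near the boundary will be measured by the seminorms
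$$
\beta_0(u)=\bigl(\|\partial_\nu u\|_\partial^2+\ell^{-3}\|w_\ell u\|^2\bigr)^{1/2},\qquad\beta(v)=\ell^{-1/2}\|w_\ell\nabla v\|,
$$
defined for $u\in\mathcal H^2$ and $v\in H_0^1(\OO)$.

\subsection{Properties of the operator $J$}
The constants in this subsection may depend on $\sigma$. Its results are used only after $\sigma$ has been fixed.

\begin{lemma}\label{L:Op}
Let $\eta\mapsto\Theta(\cdot,\eta)$ be a $C_0^\infty$-function with values in $L_2(\Omega)$. Then for $\delta\ge\ell$ and $|s|\le2$ we have
$$
\|w_\delta^s\Op(\Theta)f\|\le C_\Theta\|w_\delta^sf\|,\qquad\|w_\ell^{-2}\Op(\Theta)(h\,dS)\|\le C_\Theta\ell^{-1/2}\|h\|_\partial .
$$
\end{lemma}

\begin{proof}
Integration by parts in $\eta$ shows that the kernel of $\Op(\Theta)$ is bounded by $k^\eps(x)\mathcal K(x-x')$, where $k\in L_2(\Omega)$ is periodic and $\mathcal K(x)=\ell^{-d}(1+|x|/\ell)^{-2N-d-1}$. Since $\eps\le\ell\le\delta$, the functions $w_\delta$, $\mathcal K*|f|$, and $\mathcal K*(|h|\,dS)$ vary by bounded factors on each cell of size $\eps$. So the factor $k^\eps$ contributes only a constant to the $L_2$-norms. The first estimate now follows from \eqref{wprop} and Young's inequality. The second follows from \eqref{wprop} and the Schur test: the integral of $\ell^{-d}(1+|x-x'|/\ell)^{-d-1}$ over $x\in\R^d$ is $O(1)$, and its integral over $x'\in\partial\OO$ is $O(\ell^{-1})$.
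\end{proof}

\begin{lemma}\label{L:J}
Let $f\in L_2(\R^d)$, $u,v\in H_0^1(\OO)$, and $\delta\ge\ell$. Then $Jf\in H_0^1(\OO)$, and
\begin{align}
&\|Jf\|\le C\|f\|,\qquad\|\nabla Ju\|\le C\|\nabla u\|,\label{J1}\\
&\|w_\delta^{-s}(J-I)u\|\le C\ell\|w_\delta^{-s}\nabla u\|,\qquad s=0,1,\label{J2}\\
&\|Q^\eps Jf-f\|_{-1}\le C\ell\|f\|,\label{J3}\\
&\bigl|\fa[Jf,v]-(JL_\eps(\D)f,v)_Q\bigr|\le C\ell^{-1/2}\|w_\ell f\|\,\beta(v).\label{J4}
\end{align}
\end{lemma}

\begin{proof}
Lemma~\ref{L:Op} applies to $W$, $\ell D_jW$, and $\ell^2WL_\eps(\D)$. Hence $Jf\in H_0^1(\OO)$ and $\|Jf\|\le C\|f\|$. Since $\Phi(\cdot,0)=\mathbf 1_n$, we have
$$
W=\chi(2\ell\D)+\ell\sum_j\Op(\Theta_j)D_j,
$$
where the $\Theta_j$ are $C_0^\infty$-functions with values in $\widetilde H^1(\Omega)$. Next, $(\chi(2\ell\D)-I)u$ is the integral of $u(\cdot-\ell y)-u$ against a fixed Schwartz function of $y$. Together with \eqref{wprop}, this gives $\|\nabla Wu\|\le C\|\nabla u\|$ and the estimate \eqref{J2} for $W$ in place of $J$. By \eqref{strip2}, the $L_2$-norms of $u$ and $Wu$ over the strip $\{\varrho<\ell\}$ do not exceed $C\ell\|\nabla u\|$. This implies \eqref{J1} and \eqref{J2}.

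Expand $Q\Theta_0$ in the Fourier series in $y$. Since $\sigma\le1$, only the zero harmonic contributes to $\mathcal F(Q^\eps Wf)$ in the ball $|\xi|\le\ell^{-1}$. Because $\overline Q=\mathbf 1_n$, in this ball we have $\mathcal F(Q^\eps Wf)=(\mathbf 1_n+O(\ell|\xi|))\mathcal Ff$. Outside the ball, $|\xi|^{-1}\le\ell$. Hence $|(Q^\eps Wf-f,v)|\le C\ell\|f\|\,\|\nabla v\|$. Since $\|(1-\theta)v\|\le C\ell\|\nabla v\|$, we get \eqref{J3}.

On the support of $\chi(2\ell\xi)$ we have $L_\eps(\xi)=\eps^{-2}\mu(\eps\xi)$. So \eqref{Bloch} yields the exact relation $\fa[Wf,v]=(WL_\eps(\D)f,v)_Q$, first for $v\in C_0^\infty(\OO)$ and then by density. Therefore, the expression in \eqref{J4} equals
$$
((1-\theta)WL_\eps(\D)f,v)_Q-\fa[(1-\theta)Wf,v].
$$
Both terms are integrals over $\OO\cap\{\varrho<\ell\}$. By Lemma~\ref{L:Op} and \eqref{hardy}, each of them is at most $C\ell^{-1}\|w_\ell f\|\,\|w_\ell\nabla v\|$.
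\end{proof}

\subsection{Lemma about time averages}
Let $H$ be a positive selfadjoint operator with discrete spectrum. Its spectral subspace for the interval $(k-1,k]$, $k\in\mathbb N$, is called the $k$th \emph{cluster}. The following fact is well known.

\begin{lemma}\label{L:time}
Let $\mathfrak s$ be a seminorm generated by a nonnegative Hermitian form. Let $v=\sum_kv_k$ be a finite sum, where $v_k$ belongs to the $k$th cluster, and let $\mathfrak s(\cdot)\le M_k\|\cdot\|$ on that cluster. Then
$$
\int_{-T}^T\mathfrak s(e^{itH}v)^2\,dt\le C(1+T)\sum_kM_k^2\|v_k\|^2 .
$$
\end{lemma}

\begin{proof}
We have $e^{itH}v=\sum_{j\ge0}\frac{(it)^j}{j!}\sum_ke^{itk}(H-k)^jv_k$ and $\|(H-k)^jv_k\|\le\|v_k\|$. Apply the Parseval identity on $(0,2\pi)$ to the inner sums, and the triangle inequality to the outer sum. This proves the estimate on $(0,2\pi)$. Other intervals of length $2\pi$ are reached by a shift in $t$.
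\end{proof}

\section{Main results}\label{S3}

\subsection{Formulation of the results}
In the following statements, the assumptions of Section~\ref{S1} are in force, $\sigma$ is fixed and sufficiently small, and $0<\eps\le\eps_0$. The number $\eps_0>0$ depends on the same data as the constants $C$.

\begin{theorem}\label{T:res}
Let $z\in\C$ and $\Im z\ge1$. Then
$$
\|(A_\eps-z^2Q^\eps)^{-1}-(\hA-z^2I)^{-1}\|_{L_2(\OO)\to L_2(\OO)}\le C\eps(\Im z)^{-1}.
$$
\end{theorem}

\begin{theorem}\label{T:wave}
Let $\varphi\in H_0^1(\OO)$ and $\psi\in L_2(\OO)$. Let $u_\eps$ be the solution of \eqref{wave}, and let $\widehat u_\eps$ be the solution of the problem
$$
\partial_t^2\widehat u_\eps+\hA\widehat u_\eps=0,\qquad\widehat u_\eps|_{t=0}=\varphi,\quad\partial_t\widehat u_\eps|_{t=0}=\psi .
$$
Then for all $t\in\R$ we have
$$
\|u_\eps(t)-\widehat u_\eps(t)\|+\|Q^\eps\partial_tu_\eps(t)-\partial_t\widehat u_\eps(t)\|_{-1}\le C\eps(1+|t|)\bigl(\|\nabla\varphi\|+\|\psi\|\bigr).
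$$
\end{theorem}

The substitution $x=Rx'$, $t=Rt'$, $\eps=R\eps'$ gives the following corollary.

\begin{corollary}\label{C:large}
In the domain $R\OO$, $R\ge1$, the estimate of Theorem~\ref{T:wave} holds with the same $\sigma$ and $C$, and with $1+|t|$ replaced by $1+|t|/R$.
\end{corollary}

To approximate solutions in the energy norm, we take the corrector into account.

\begin{theorem}\label{T:H1}
For all $t\in\R$ we have
$$
\|B_\eps^{-1/2}\sin(tB_\eps^{1/2})-J\hA^{-1/2}\sin(t\hA^{1/2})\|_{H_0^1(\OO)\to H^1(\OO)}\le C(\eps^{1/2}+\eps|t|).
$$
\end{theorem}

The last theorem concerns the classical effective operator.

\begin{theorem}\label{T:class}
Let $p$ be defined by \eqref{p}. Then for all $t\in\R$ each of the norms
\begin{align*}
&\|\cos(tB_\eps^{1/2})-\cos(t(A^0)^{1/2})\|_{\mathcal H^{1+1/p}\to L_2(\OO)},\\
&\|B_\eps^{-1/2}\sin(tB_\eps^{1/2})(Q^\eps)^{-1}-(A^0)^{-1/2}\sin(t(A^0)^{1/2})\|_{\mathcal H^{1/p}\to L_2(\OO)},\\
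&\|e^{-itB_\eps}-e^{-itA^0}\|_{\mathcal H^{1+2/p}\to L_2(\OO)}
\end{align*}
does not exceed $C\eps(1+|t|)$.
\end{theorem}

\subsection{Discussion}
Consider waves of frequency $k$ on a bounded time interval. The estimate of \cite{M20} gives a small relative error for $k\ll\eps^{-1/4}$, and that of \cite{LS} does so for $k\ll\eps^{-1/2}$ in the real scalar case. Theorem~\ref{T:class} covers $k\ll\eps^{-1/2}$ for all systems and $k\ll\eps^{-2/3}$ if $\mu_3=0$. Theorem~\ref{T:wave} covers $k\ll\eps^{-1}$, that is, all wavelengths that are large compared with the period.

Corollary~\ref{C:large} is written in the scaling usual in long-time homogenization. Waves of unit length in a body of size $R$ acquire an error $O(\eps)$ per passage across the body. Here $R$ is arbitrary. In particular, it may exceed the distance $\eps^{-p}$ on which dispersion can become visible.

We do not treat lower order terms or the Neumann condition. The Dirichlet condition is essential in Section~\ref{S4}.

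\section{The effective operators near the boundary}\label{S4}

In this section, all constants are independent of $\sigma$, provided that $\sigma$ is small. All statements remain true for $A^0$ in place of $\hA$; it suffices to put $r=0$ in \eqref{Lr}.

\subsection{The case of a half-space}
\begin{lemma}\label{L:half}
There exists $c_0>0$ with the following property. Let $\sigma$ be sufficiently small, $\ell\le1$, and $|\zeta|\le c_0^2$. Let $e\in\R^d$ be a unit vector, and let $v\in H^1(\R^d)$ vanish for $\langle x,e\rangle<0$. Then
$$
\bigl\|(1+|\langle x,e\rangle|)^{-N}(|v|+|\nabla v|)\bigr\|\le C\|(L_\eps(\D)-\zeta)v\|_{H^{-1}(\R^d)}.
$$
\end{lemma}

\begin{proof}
Write $\xi=\xi'+\tau e$ with $\xi'\perp e$. First we show that for each $\xi'$ there are numbers $s_1,\dots,s_{2n}\in[-1,1]$ such that
\begin{equation}\label{symb}
|(L_\eps(\xi)-\zeta)y|\ge c(1+|\xi|^2)\,|y|\prod_{j=1}^{2n}\frac{|\tau-s_j|}{|\tau-i|},\qquad\tau\in\R,\ y\in\C^n .
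\end{equation}
For $|\xi|\le1$ the symbol $L_\eps(\xi)$ coincides with $\eps^{-2}\mu(\eps\xi)$. This function is holomorphic in the complex unit ball and differs there from $\mu_2$ by $O(\sigma)$. Let $|\xi'|\le c_1\le1/2$. In the complex disc $|\tau|\le1/2$, the function $\Delta(\tau)=\det(L_\eps(\xi'+\tau e)-\zeta)$ satisfies
$$
|\Delta(\tau)-\tau^{2n}\det\mu_2(e)|\le C(c_1+c_0^2+\sigma)\le\tfrac12c_*^n4^{-2n}
$$
if $c_1$, $c_0$, and $\sigma$ are small. By Rouch\'e's theorem, $\Delta$ has exactly $2n$ zeros $\tau_j$ in this disc, and $|\tau_j|<1/4$. Since $|\Delta|\ge c$ for $|\tau|=1/2$, the maximum principle gives $\prod_j|\tau-\tau_j|\le C|\Delta(\tau)|$ in the disc. Put $s_j=\Re\tau_j$. For real $|\tau|\le1/2$, estimate \eqref{symb} follows by Cramer's rule. For all other real $\xi$ we have $|\xi|\ge c_1$. If $c_0^2\le c_*c_1^2/4$, then \eqref{symb} holds there by ellipticity, with any $s_j\in[-1,1]$.

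Now let $h\in L_2(\R)$ vanish on $(-\infty,0)$, and let $|s|\le1$. Put $D=-i\,d/dx$, $y=(D-i)^{-1}h$, and $T_sh=(D-s)y$. Since $y(x)=i\int_{-\infty}^xe^{x'-x}h(x')\,dx'$, the functions $y$ and $T_sh$ also vanish on $(-\infty,0)$. Hence $|y(x)|\le\int_0^x|T_sh|\,dx'$. From $h=T_sh+(s-i)y$ we get
$\|h\|_{L_2(0,X)}\le(1+2X)\|T_sh\|_{L_2(0,X)}$ for all $X>0$. By iteration,
$$
\|h\|_{L_2(0,X)}\le(1+2X)^{2n}\|T_{s_1}\cdots T_{s_{2n}}h\|_{L_2(\R)}.
$$
We apply this to the tangential Fourier transforms of $v$ and $\nabla v$ at a point $\xi'$, use \eqref{symb}, and integrate over $\xi'$. The result is
$$
\|v\|_{H^1(\{0<\langle x,e\rangle<X\})}\le C(1+X)^{2n}\|(L_\eps(\D)-\zeta)v\|_{H^{-1}(\R^d)}.
$$It remains to sum over $X=2^j$, $j\ge0$, recalling that $N=2n+1$.
\end{proof}

\subsection{The domains $\OO(\vartheta)$}
Put $\OO(\vartheta)=\vartheta^{-1}\OO$ and $\varrho_\vartheta=\dist(\cdot,\partial\OO(\vartheta))$.

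\begin{lemma}\label{L:theta}
Let $\sigma$, $\ell$, and $\zeta$ be as in Lemma~\ref{L:half}. There exists $\vartheta_0\in(0,1]$ such that for $0<\vartheta\le\vartheta_0$ and $u\in H_0^1(\OO(\vartheta))$ we have
$$
\bigl\|(1+\varrho_\vartheta)^{-N}(|u|+|\nabla u|)\bigr\|\le C\|(L_\eps(\D)-\zeta)u\|_{H^{-1}(\R^d)}+C\vartheta^{1/2}\|\nabla u\|.
$$
\end{lemma}

\begin{proof}
Put $R=\vartheta^{-1/2}$. Since $\|u\|\le CR^2\|\nabla u\|$ and $N\ge3$, the region $\{\varrho_\vartheta>R\}$ contributes at most $CR^{-1}\|\nabla u\|$ to the left-hand side.

Take a lattice partition of unity $\sum_\alpha\phi_\alpha^2=1$ at scale $R$, so that the supports have bounded overlap and $|\nabla^j\phi_\alpha|\le CR^{-j}$, $j=1,2$. We keep only those $\phi_\alpha$ whose supports meet $\{\varrho_\vartheta\le R\}$. On that set,
$$
|u|^2+|\nabla u|^2\le\sum_\alpha\bigl(|\phi_\alpha u|^2+|\nabla(\phi_\alpha u)|^2\bigr).
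$$
The support of $\phi_\alpha$ lies within distance $CR$ of a point $x_\alpha\in\partial\OO(\vartheta)$. Let $e_\alpha$ be the inner normal at $x_\alpha$. In the strip $\{\varrho_\vartheta<c/\vartheta\}$, the gradient of the signed distance to the boundary has Lipschitz constant $C\vartheta$. Since $\vartheta R^2=1$, for small $\vartheta$ we get
$$
|\varrho_\vartheta(x)-\langle x-x_\alpha,e_\alpha\rangle|\le C,\qquad x\in\OO(\vartheta)\cap\operatorname{supp}\phi_\alpha .
$$
So Lemma~\ref{L:half} applies to $\phi_\alpha u$ in the half-space $\{\langle x-x_\alpha,e_\alpha\rangle\ge-C\}$, and the weight in that lemma is comparable with $(1+\varrho_\vartheta)^{-N}$. It remains to estimate the sum $\sum_\alpha\|(L_\eps(\D)-\zeta)(\phi_\alpha u)\|_{H^{-1}}^2$.

By duality and bounded overlap, $\sum_\alpha\|\phi_\alpha G\|_{H^{-1}}^2\le C\|G\|_{H^{-1}}^2$ for any $G$. By \eqref{LK},
$$
[L_\eps(\D),\phi_\alpha]u=\sum_{j,l}\Bigl(K_{jl}D_j\bigl((D_l\phi_\alpha)u\bigr)+(D_j\phi_\alpha)K_{jl}D_lu+D_j[K_{jl},\phi_\alpha]D_lu\Bigr).
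$$
For the first two terms, the squares of the $L_2$-norms sum over $\alpha$ to at most
$$
CR^{-2}\|\nabla u\|^2+CR^{-4}\int_{\varrho_\vartheta<CR}|u|^2\,dx\le CR^{-2}\|\nabla u\|^2 ,
$$
by the scale invariant inequality \eqref{strip2}. Finally, $\sum_\alpha|\phi_\alpha(x)-\phi_\alpha(y)|^2\le CR^{-2}|x-y|^2$, and the kernel of $q_{jl}(\ell\D)$ has first absolute moment $O(\ell)$. By the Minkowski and Young inequalities, $\sum_\alpha\|[K_{jl},\phi_\alpha]D_lu\|^2\le CR^{-2}\|\nabla u\|^2$. This bounds the third term in $H^{-1}$.
\end{proof}

We may assume that $c_0\le\vartheta_0$. Put
$$
[u]_\delta=\|w_\delta\nabla u\|+\delta^{-1}\|w_\delta u\|.
$$
We apply Lemma~\ref{L:theta} to the function $u(\delta\,\cdot)$, with $\vartheta=\delta$ and with $\eps/\delta$, $\delta^2\zeta$ in place of $\eps$, $\zeta$. Since $L_{\eps/\delta}(\delta\xi)=\delta^2L_\eps(\xi)$, we obtain the following estimate in the original domain.

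\begin{corollary}\label{C:layer}
Let $\ell\le\delta\le\vartheta_0$ and $|\zeta|\delta^2\le c_0^2$. Then
$$
[u]_\delta\le C\|(L_\eps(\D)-\zeta)u\|_{-1,\delta}+C\delta^{1/2}\|\nabla u\|,\qquad u\in H_0^1(\OO).
$$
\end{corollary}

\subsection{The Rellich estimate}
\begin{lemma}\label{L:Rellich}
Let $\gamma=\Im z\ge1$, $f\in L_2(\OO)$, and $u=(\hA-z^2I)^{-1}f$. Then
\begin{equation}\label{Rellich}
X^2:=\gamma\bigl(\|\nabla u\|^2+|z|^2\|u\|^2\bigr)+\|\partial_\nu u\|_\partial^2\le C\int_\OO|f|\,(|\nabla u|+|z||u|)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
We multiply the identity $(\hA u,u)-z^2\|u\|^2=(f,u)$ by $z^*$ and take the imaginary part. This gives
\begin{equation}\label{energy}
\gamma\bigl(\|\nabla u\|^2+|z|^2\|u\|^2\bigr)\le C|z|\,|(f,u)|.
\end{equation}
Let $h$ be a real compactly supported Lipschitz vector field equal to $\nu$ on $\partial\OO$, and let $T=\sum_jh_j\partial_j$. Since $\partial_ju=\nu_j\partial_\nu u$ on $\partial\OO$, integration by parts yields
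$$
2\Re(A^0u,Tu)=-\int_{\partial\OO}\langle\mu_2(\nu)\partial_\nu u,\partial_\nu u\rangle\,dS+O(\|\nabla u\|^2).
$$
We claim that
\begin{equation}\label{nonlocal}
|\Re(\ell^{-2}r(\ell\D)u,Tu)|\le C\|\nabla u\|^2,\qquad u\in H^1(\R^d).
\end{equation}
Both sides are continuous in $H^1(\R^d)$, so we may take $u\in C_0^\infty(\R^d)$. Let $U=\nabla u$, and let $\mathbf q$ be the selfadjoint block operator $\{q_{jl}(\ell\D)\}$. Up to $O(\|U\|^2)$, the expression in \eqref{nonlocal} equals $\Re(\mathbf qU,TU)=\frac12((T^*\mathbf q+\mathbf qT)U,U)$. We have
$$
T^*\mathbf q+\mathbf qT=\sum_j[\partial_j\mathbf q,h_j]-\mathbf q\operatorname{div}h-(\operatorname{div}h)\mathbf q .
$$
The kernels of the commutators are bounded by $C|x-y|\,\ell^{-d-1}(1+|x-y|/\ell)^{-d-2}$. So this operator is bounded uniformly in $\ell$, which proves \eqref{nonlocal}.

Finally, $|\Re(u,Tu)|\le C\|u\|^2$ and $|\Im z^2|\le2\gamma|z|$. Hence
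$$
|\Re z^2(u,Tu)|\le C\gamma\bigl(\|\nabla u\|^2+|z|^2\|u\|^2\bigr).
$$
Testing the equation with $Tu$ and using \eqref{energy}, we arrive at \eqref{Rellich}.
\end{proof}

\subsection{Two-parametric estimates in the layer}\label{ss:two}
For $u\in\mathcal H^2$, the extension by zero satisfies
\begin{equation}\label{D2}
D_jD_lu=u_{jl}+\nu_j\nu_l\,\partial_\nu u\,dS\quad\text{in }\R^d,
\end{equation}
where $u_{jl}\in L_2(\OO)$ is the derivative taken in $\OO$. Therefore,
\begin{equation}\label{G}
L_\eps(\D)u=\hA u+G,\qquad G=\mu_2(\nu)\partial_\nu u\,dS+G_1,
\end{equation}
where $G_1=\sigma\ell^{-2}r(\ell\D)u$ outside $\OO$ and $G_1=0$ in $\OO$. If $x\notin\OO$ and $y\in\OO$, then $|x-y|\ge\max\{\varrho(x),\varrho(y)\}$. Since the kernel of $r(\ell\D)$ decays rapidly on the scale $\ell$, it follows that
\begin{equation}\label{G1}
\|w_\ell^{-2}G_1\|\le C\sigma\ell^{-2}\|w_\ell u\|.
\end{equation}
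Together with \eqref{trace}, this gives
\begin{equation}\label{Gdual}
\|G\|_{-1,\delta}\le C\delta^{1/2}\bigl(\|\partial_\nu u\|_\partial+\sigma\ell^{-1/2}[u]_\ell\bigr),\qquad\delta\le1.
\end{equation}

\begin{proposition}\label{P:eff}
Let $\sigma$ be sufficiently small. Let $\gamma=\Im z\ge1$, $\delta\ge\ell$, and $|z|\delta\le c_0$. Then $u=(\hA-z^2I)^{-1}f$ satisfies
\begin{align}
\beta_0(u)&\le C\gamma^{-1/2}\|f\|,\label{eff1}\\
\beta_0(u)&\le C\delta^{1/2}\|w_\delta^{-1}f\|,\qquad\|u\|\le C\delta^{3/2}\gamma^{-1/2}\|w_\delta^{-1}f\|.\label{eff2}
\end{align}
\end{proposition}

\begin{proof}
Note that $\delta\le\delta\gamma\le c_0\le\vartheta_0$. Let $X$ be as in \eqref{Rellich}. We have $(L_\eps(\D)-z^2)u=f+G$ and $\|f\|_{-1,\delta}\le\delta\|f\|$. By Corollary~\ref{C:layer} and \eqref{Gdual},
$$
[u]_\delta\le C\delta\|f\|+C\delta^{1/2}\bigl(X+\sigma\ell^{-1/2}[u]_\ell\bigr).
$$
First take $\delta=\ell$. \emph{We fix $\sigma$ so small that $C\sigma\le1/2$.} Then the last term is absorbed by the left-hand side. Substituting the resulting bound for $[u]_\ell$ back, we obtain, for all admissible $\delta$,
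\begin{equation}\label{layerX}
[u]_\delta\le C(\delta\|f\|+\delta^{1/2}X),\qquad\beta_0(u)\le C(\ell^{1/2}\|f\|+X).
\end{equation}
By \eqref{Rellich}, $X\le C\gamma^{-1/2}\|f\|$. Since $\delta\le\gamma^{-1}$, this yields \eqref{eff1} and also the estimate $\|w_\delta u\|\le C\delta^{3/2}\gamma^{-1/2}\|f\|$. The latter, taken at the point $-z^*$, is dual to the second estimate in \eqref{eff2}.

Put $Y=\|w_\delta^{-1}f\|\ge\|f\|$. Since $|z|\le\delta^{-1}$, relations \eqref{Rellich} and \eqref{layerX} give
$$
X^2\le CY[u]_\delta\le C\delta Y^2+C\delta^{1/2}XY.
$$
Hence $X\le C\delta^{1/2}Y$, and the first estimate in \eqref{eff2} follows from \eqref{layerX}.
\end{proof}

From now on $\sigma$ is fixed, so that $\ell\asymp\eps$.

\section{Proof of Theorem \ref{T:res}}\label{S5}

\subsection{The identity for the generalized resolvents}
We define the defect of the operator $J$ by
$$
\mathcal D[u,v]=\fa[Ju,v]-(J\hA u,v)_Q,\qquad u\in\mathcal H^2,\ v\in H_0^1(\OO).
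$$

\begin{lemma}\label{L:defect}
We have $|\mathcal D[u,v]|\le C\ell\,\beta_0(u)\beta(v)$.
\end{lemma}

\begin{proof}
By \eqref{G} and \eqref{J4}, $|\mathcal D[u,v]-(JG,v)_Q|\le C\ell\beta_0(u)\beta(v)$. Lemma~\ref{L:Op} and \eqref{G1} give $\|w_\ell^{-2}WG\|\le C\ell^{-1/2}\beta_0(u)$. By \eqref{hardy}, $\|w_\ell^2v\|\le C\ell^{3/2}\beta(v)$. The product of these two bounds estimates $(JG,v)_Q$.
\end{proof}

Let $f,F\in L_2(\OO)$ and $\gamma=\Im z\ge1$. Put
\begin{equation}\label{uv}
u=(\hA-z^2I)^{-1}f,\qquad v=(A_\eps-(z^*)^2Q^\eps)^{-1}F.
\end{equation}
Since $\fa[Ju,v]-z^2(Ju,v)_Q=(Ju,F)$, we have
\begin{equation}\label{ident}
(Ju,F)-(Jf,v)_Q=\mathcal D[u,v].
\end{equation}

\subsection{The estimate in the layer for $A_\eps$}
\begin{proposition}\label{P:osc}
There exists $M\ge1$ such that for $\gamma=\Im z\ge1$ and $|z|\le c_0(M\ell)^{-1}$ the function $v$ from \eqref{uv} satisfies $\beta(v)\le C\gamma^{-1/2}\|F\|$.
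\end{proposition}

\begin{proof}
Let $\delta=M\ell$ and $w=w_\delta$. Until $M$ is chosen, the constants do not depend on it. Put $Y=\|wv\|$ and $Z=\delta^{-1}Y+\delta\|F\|$. We have
$$
\fa[wv,wv]=\Re\fa[v,w^2v]+\|(g^\eps)^{1/2}b(\nabla w)v\|^2\le C(|z|^2+\delta^{-2})Y^2+\|F\|Y.
$$
By \eqref{coerc} and \eqref{wprop}, this gives
\begin{equation}\label{Cacc}
\ell^{1/2}\beta(v)\le\|w\nabla v\|\le CZ.
\end{equation}
We use \eqref{ident} with $f=w^2v\in H_0^1(\OO)$. Then $\|w^{-1}f\|=Y$ and $\|w^{-1}\nabla f\|\le CZ$. By \eqref{J2},
$$
cY^2\le(f,v)_Q\le|(Jf,v)_Q|+C\ell ZY.
$$
By \eqref{ident}, Lemma~\ref{L:defect}, \eqref{eff2}, and \eqref{Cacc},
$$
|(Jf,v)_Q|\le C\delta^{3/2}\gamma^{-1/2}Y\|F\|+C(\ell\delta)^{1/2}YZ.
$$
Since $\ell\le\delta\le\gamma^{-1}$, we conclude that
$$
Y\le CM^{-1/2}Y+C\delta^{3/2}\gamma^{-1/2}\|F\|.
$$
Choose $M$ so that $CM^{-1/2}\le1/2$. Then $Z\le C(\delta/\gamma)^{1/2}\|F\|$, and the claim follows from \eqref{Cacc}.
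\end{proof}

Let $K$ be the integer part of $c_0(2M\ell)^{-1}$. We choose $\eps_0$ so that $K\ge2$ for $\eps\le\eps_0$. Thus, $K\asymp\eps^{-1}$.

\begin{corollary}\label{C:cluster}
Let $k\le K$. Then $\beta(v)\le Ck\|v\|$ on the $k$th cluster of $B_\eps^{1/2}$, and $\beta_0(u)\le Ck\|u\|$ on the $k$th clusters of $\hA^{1/2}$ and $(A^0)^{1/2}$.
\end{corollary}

\begin{proof}
Let $z=k+i$. Then $|\lambda^2-z^2|\le Ck$ for $\lambda\in(k-1,k]$. It remains to apply Proposition~\ref{P:osc} and \eqref{eff1}.
\end{proof}

\subsection{Proof of Theorem \ref{T:res}}
We must estimate $(u,F)-(f,v)$ for the functions \eqref{uv}. By \eqref{energy} and its analog for $v$,
\begin{equation}\label{apriori}
\|\nabla u\|+|z|\|u\|\le C\gamma^{-1}\|f\|,\qquad\|\nabla v\|+|z|\|v\|\le C\gamma^{-1}\|F\|.
\end{equation}
If $|z|>c_0(M\ell)^{-1}$, then $|z|^{-1}\le C\eps$, and the theorem follows from \eqref{apriori}. Otherwise, by \eqref{ident},
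$$
(u,F)-(f,v)=\mathcal D[u,v]-((J-I)u,F)+(Q^\eps Jf-f,v).
$$
Each term on the right is at most $C\eps\gamma^{-1}\|f\|\|F\|$. For the first term, this follows from Lemma~\ref{L:defect}, \eqref{eff1}, and Proposition~\ref{P:osc}. For the other two, it follows from \eqref{J2}, \eqref{J3}, and \eqref{apriori}. \qed

\section{Proof of Theorems \ref{T:wave} and \ref{T:H1}}\label{S6}

\subsection{Proof of Theorem \ref{T:wave}}
Assume that $\|\nabla\varphi\|+\|\psi\|=1$. Let $E$ and $\widehat E$ be the spectral projections of $B_\eps^{1/2}$ and $\hA^{1/2}$ for the interval $(0,K]$. Put $u=\widehat E\widehat u_\eps$ and $y=u_\eps-Ju$. By conservation of energy, \eqref{equiv}, and \eqref{J1}--\eqref{J3}, for all $t$ we have
\begin{equation}\label{yprop}
\|\widehat u_\eps-Ju\|+\|\partial_t\widehat u_\eps-Q^\eps J\partial_tu\|_{-1}\le C\eps,\qquad\|\nabla y\|+\|\partial_ty\|\le C.
\end{equation}
Put $e(t)=\|y(t)\|+\|Q^\eps\partial_ty(t)\|_{-1}$. By \eqref{yprop}, $e(0)\le C\eps$, and it suffices to prove that $e(t)\le C\eps(1+|t|)$.

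Let $v$ be a solution of $\partial_t^2v+B_\eps v=0$ with energy at most one. Put
$$
I_v(t)=(\partial_ty,v)_Q-(y,\partial_tv)_Q .
$$
The Cauchy data of $v$ can be prescribed at any moment. Hence $\sup_v|I_v(t)|\asymp e(t)$. It is enough to consider the cases $Ev=0$ and $Ev=v$ separately.

If $Ev=0$, then $\|v\|+\|Q^\eps\partial_tv\|_{-1}\le C\eps$ by \eqref{equiv}. So \eqref{yprop} gives $|I_v(t)|\le C\eps$.

Let $Ev=v$. The contribution of $u_\eps$ to $I_v$ does not depend on $t$, because $u_\eps$ and $v$ solve the same equation. Therefore, $I_v'=-\mathcal D[u,v]$. We can write
$$
v=e^{itB_\eps^{1/2}}v_++e^{-itB_\eps^{1/2}}v_-,\qquad Ev_\pm=v_\pm,\quad\|B_\eps^{1/2}v_\pm\|\le C,
$$
and similarly for $u$. By Corollary~\ref{C:cluster} and Lemma~\ref{L:time} with $M_k=Ck$,
$$
\int_{-|t|}^{|t|}\bigl(\beta_0(u(\tau))^2+\beta(v(\tau))^2\bigr)\,d\tau\le C(1+|t|).
$$
Now Lemma~\ref{L:defect} yields $|I_v(t)|\le Ce(0)+C\eps(1+|t|)$. \qed

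\subsection{Proof of Theorem \ref{T:H1}}
Let $\varphi\in H_0^1(\OO)$ and $\|\nabla\varphi\|=1$. Put $U=B_\eps^{-1/2}\sin(tB_\eps^{1/2})\varphi$ and $u=\hA^{-1/2}\sin(t\hA^{1/2})\varphi$. The functions $\partial_tU$ and $\partial_tu$ are the solutions from Theorem~\ref{T:wave} with $\psi=0$. Hence
$$
\|A_\eps U-\hA u\|_{-1}=\|Q^\eps\partial_t^2U-\partial_t^2u\|_{-1}\le C\eps(1+|t|).
$$
Next, $\|\hA u\|\le C$, and so $\beta_0(u)\le C$ by \eqref{eff1} with $z=i$. For $v\in H_0^1(\OO)$ we have
$$
\fa[U-Ju,v]=(A_\eps U-\hA u,v)-(Q^\eps J\hA u-\hA u,v)-\mathcal D[u,v].
$$
By \eqref{J3}, Lemma~\ref{L:defect}, and the inequality $\beta(v)\le\ell^{-1/2}\|\nabla v\|$, this is at most $C(\eps^{1/2}+\eps|t|)\|\nabla v\|$ in modulus. It remains to take $v=U-Ju$. \qed

\section{Proof of Theorem \ref{T:class}}\label{S7}

\subsection{The defect for the operator $A^0$}
Put $\mathcal D^0[u,v]=\fa[Ju,v]-(JA^0u,v)_Q$.

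\begin{lemma}\label{L:defect0}
Let $u\in\mathcal H^2$ and $v\in\Dom A_\eps$. Then
\begin{equation}\label{D01}
|\mathcal D^0[u,v]|\le C\eps\bigl(\beta_0(u)\beta(v)+\|A^0u\|\,\|\nabla v\|\bigr).
\end{equation}
If $p=2$, then also
\begin{equation}\label{D02}
|\mathcal D^0[u,v]|\le C\eps\beta_0(u)\beta(v)+C\|A^0u\|\bigl(\eps^{3/2}\beta(v)+\eps^2\|A_\eps v\|\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{LK} and \eqref{D2},
$$
L_\eps(\D)u=A^0u+\sum_{j,l}K_{jl}(\nu_j\nu_l\partial_\nu u\,dS)+h,\qquad h=\sigma\sum_{j,l}q_{jl}(\ell\D)u_{jl}.
$$
Lemma~\ref{L:Op} applies to the operators $WK_{jl}$. As in the proof of Lemma~\ref{L:defect}, we obtain
$$
|\mathcal D^0[u,v]-(Jh,v)_Q|\le C\eps\beta_0(u)\beta(v).
$$
Since $\|u_{jl}\|\le C\|A^0u\|$ and $q_{jl}(\eta)=O(|\eta|^p)$, we have $\||\D|^{-s}h\|\le C\eps^s\|A^0u\|$ for $0\le s\le p$. By \eqref{J3},
$$
|(Jh,v)_Q|\le|(h,v)|+C\eps\|h\|\|\nabla v\|\le C\eps\|A^0u\|\|\nabla v\|.
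$$
This proves \eqref{D01}. If $p=2$, then $h=L_\eps(\D)f$ with $\|f\|\le C\eps^2\|A^0u\|$. By \eqref{J4},
$$
|(Jh,v)_Q|\le|(Jf,A_\eps v)|+C\eps^{-1/2}\|f\|\beta(v),
$$
which proves \eqref{D02}.
\end{proof}

\subsection{Reduction to dyadic blocks}
Let $F_t(\lambda)$ be one of the functions $\cos(t\lambda^{1/2})$, $\lambda^{-1/2}\sin(t\lambda^{1/2})$, $e^{-it\lambda}$. Let $s$ be equal to $1+1/p$, $1/p$, $1+2/p$, respectively. Put
$$
\mathcal R=JF_t(A^0)-F_t(B_\eps)J .
$$
It suffices to prove that
\begin{equation}\label{Rgoal}
\|\mathcal R(A^0)^{-s/2}\|\le C\eps(1+|t|).
\end{equation}
Indeed, $\|(J-I)F_t(A^0)\varphi\|\le C\eps\|\varphi\|_{\mathcal H^s}$ by \eqref{J2}. For the cosine and the exponential, the same bound holds for $F_t(B_\eps)(J-I)\varphi$. For the sine, \eqref{equiv} and \eqref{J3} give $\|F_t(B_\eps)(J-(Q^\eps)^{-1})\varphi\|\le C\eps\|\varphi\|$.

Let $\kappa$ and $\kappa'$ run over $1,2,4,\dots$. Denote by $E_\kappa^0$ and $E_\kappa$ the spectral projections of $(A^0)^{1/2}$ and $B_\eps^{1/2}$ for the interval $(\kappa/2,\kappa]$; for $\kappa=1$ we take $(0,1]$. Below, the range of $E_{\kappa'}$ is equipped with the inner product $(\cdot,\cdot)_Q$.

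\subsection{The blocks far from the diagonal}
If $u=E_\kappa^0u$ and $v=E_{\kappa'}v$, then
\begin{equation}\label{dyad}
\beta_0(u)\le C\kappa^{3/2}\|u\|,\qquad\beta(v)\le C(\kappa')^{3/2}\|v\|.
\end{equation}
For indices not exceeding $K$, this follows from Corollary~\ref{C:cluster} by summation over clusters. If $\kappa>K$, we use the bounds $\ell^{-1}\le C\kappa$ and $\|\partial_\nu u\|_\partial^2\le C\|u\|_{H^1(\OO)}\|u\|_{H^2(\OO)}$. If $\kappa'>K$, we use the bound $\beta(v)\le\ell^{-1/2}\|\nabla v\|$.

Let $S=E_{\kappa'}JE_\kappa^0$. The operator $B_\eps S-SA^0$ corresponds to the form $\mathcal D^0$. By \eqref{D01} and \eqref{dyad},
$$
\|B_\eps S-SA^0\|\le C\eps\bigl((\kappa\kappa')^{3/2}+\kappa^2\kappa'\bigr).
$$
If $\kappa'\ge4\kappa$, then $\|B_\eps S\|\ge\frac14(\kappa')^2\|S\|$ and $\|SA^0\|\le\frac1{16}(\kappa')^2\|S\|$. If $\kappa'\le\kappa/4$, the roles of the two terms are interchanged. Therefore,
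$$
\|S\|\le C\eps\kappa(\kappa/\kappa')^{1/2}\ \text{ for }\kappa'\ge4\kappa,\qquad\|S\|\le C\eps\kappa'\ \text{ for }\kappa'\le\kappa/4 .
$$
We have $E_{\kappa'}\mathcal RE_\kappa^0=SF_t(A^0)-F_t(B_\eps)S$. For the cosine and the exponential, the norms of these blocks sum over $\kappa'\notin\{\kappa/2,\kappa,2\kappa\}$ to at most $C\eps\kappa$. For the sine there is an additional factor $C/\min\{\kappa,\kappa'\}$, and the sum is at most $C\eps\log(2\kappa)$. In all three cases, the result multiplied by $\kappa^{-s}$ is summable over $\kappa$. So these blocks contribute $O(\eps)$ to \eqref{Rgoal}.

\subsection{The blocks near the diagonal}
By orthogonality, it remains to show that
\begin{equation}\label{near}
\|E_{\kappa'}\mathcal RE_\kappa^0\|\le C\eps(1+|t|)\kappa^s,\qquad\kappa'\in\{\kappa/2,\kappa,2\kappa\}.
\end{equation}
Let $\varphi=E_\kappa^0\varphi$, $h=E_{\kappa'}h$, and $u(\tau)=F_\tau(A^0)\varphi$. For the cosine and the sine, put $v(\tau)=B_\eps^{-1/2}\sin((t-\tau)B_\eps^{1/2})h$ and differentiate $(J\partial_\tau u,v)_Q-(Ju,\partial_\tau v)_Q$ in $\tau$. For the exponential, put $v(\tau)=e^{i(t-\tau)B_\eps}h$ and differentiate $(Ju,v)_Q$. In all cases we get
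$$
|(\mathcal R\varphi,h)_Q|=\Bigl|\int_0^t\mathcal D^0[u(\tau),v(\tau)]\,d\tau\Bigr|.
$$
Suppose that $2\kappa\le K$. We use \eqref{D01} if $p=1$ and \eqref{D02} if $p=2$. Each term there is a product of a seminorm of $u$ and a seminorm of $v$. By Corollary~\ref{C:cluster}, the product of the bounds of these seminorms on the clusters involved is at most $C\kappa^2(\eps+\eps^p\kappa^p)$. Now we apply the Cauchy inequality and Lemma~\ref{L:time}. For the exponential, the lemma is applied to the operators $A^0$ and $B_\eps$; each of their clusters lies in a single cluster of the square root. Denoting $e_\kappa=(1+|t|)(\eps+\eps^p\kappa^p)$, we find that the norm in \eqref{near} does not exceed
$$
C\min\{1,\kappa e_\kappa\},\qquad C\kappa^{-1}\min\{1,\kappa e_\kappa\},\qquad C\min\{1,\kappa^2e_\kappa\},
$$
respectively. Here the first entry in each minimum is the trivial bound. If $2\kappa>K$, then $\kappa e_\kappa\ge c$, so the same bounds hold.

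For $p=1$ this is \eqref{near}. For $p=2$ we apply the inequality $\min\{1,x+y\}\le x+y^{1/2}$, where $y$ is the term containing $\eps^2$, and again obtain \eqref{near}. This proves \eqref{Rgoal} and Theorem~\ref{T:class}. \qed

\section{Sharpness of the results}\label{S8}

\subsection{Dependence on time}
Let $d=n=1$, $\OO=(0,1)$, $b(\D)=D_1$, and $Q(y)=g(y)^{-1}=1+\frac12\sin2\pi y$. In the variable
$$
X(x)=\int_0^xQ^\eps\,dx'=x+\frac\eps{4\pi}\Bigl(1-\cos\frac{2\pi x}\eps\Bigr)
$$
we have $B_\eps=-d^2/dX^2$. Hence $\mu(\xi)=\xi^2$ and $\hA=A^0=-d^2/dx^2$. So there is no dispersion in this example.

\begin{proposition}\label{P:time}
In the above example there are $c,t_1>0$ with the following property. Let $\eps^{-1}\in\mathbb N+\frac12$, $j\in\mathbb N$, and $\varphi=\sin\pi jx$. If $t\ge t_1$, $\eps jt\le1$, and $\cos\pi jt=0$, then
$$
\|(\cos(tB_\eps^{1/2})-\cos(t(A^0)^{1/2}))\varphi\|\ge c\,\eps t\|\varphi'\|.
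$$
\end{proposition}

\begin{proof}
Put $l=X(1)=1+\eps/(2\pi)$. The function $\sin(\pi jX/l)=\varphi+O(\eps j)$ is an eigenfunction of $B_\eps^{1/2}$ with the eigenvalue $\pi j/l$. Therefore, the function under the norm sign equals $\cos(\pi jt/l)\varphi+O(\eps j)$. Here $|\cos(\pi jt/l)|=\sin(\eps jt/(2l))\ge c\eps jt$. It remains to take $t_1$ large.
\end{proof}

Thus, the bound of Theorem~\ref{T:wave} is attained at all frequencies up to $c\eps^{-1}$. Taking $j=1$, we see that the factor $|t|$ in Theorem~\ref{T:wave} and in the first estimate of Theorem~\ref{T:class} cannot be replaced by $o(|t|)$, however smooth the data are.

For the Schr\"odinger group, the phase difference in this example is $\pi\eps j^2t(1+O(\eps))$. Taking $j\sim(\eps t)^{-1/2}$, we see that for $p=2$ the space $\mathcal H^2$ in the last estimate of Theorem~\ref{T:class} cannot be replaced by $\mathcal H^s$ with $s<2$.

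\subsection{Smoothness of the initial data}
\begin{proposition}\label{P:smooth}
Let $n=1$, let $d$ and $\OO$ be arbitrary, and suppose that $\mu_{p+2}\not\equiv0$. If $t>0$ is sufficiently small and $0\le s<1+1/p$, then
$$
\eps^{-1}\|\cos(tB_\eps^{1/2})-\cos(t(A^0)^{1/2})\|_{\mathcal H^s\to L_2(\OO)}\to\infty,\qquad\eps\to0.
$$
\end{proposition}

\begin{proof}
Choose a unit vector $e$ with $\mu_{p+2}(e)\ne0$. Let $\xi=ke$, where $k=k_0\eps^{-p/(p+1)}$ with fixed $k_0>0$. Then $k\to\infty$ and $\eps k\to0$. Let $\mathcal L$ be one of the symbols $L_\eps$, $\mu_2$. Put $\omega=\mathcal L(\xi)^{1/2}$ and $V=\nabla\mathcal L(\xi)/(2\omega)$; note that $|V|\asymp1$. For $0\ne a\in C_0^\infty(\OO)$, consider
$$
U(x,\tau)=\frac12\sum_\pm e^{i\langle x,\xi\rangle\pm i\omega\tau}a(x\pm\tau V).
$$
If $t$ is small, we can choose $a$ independent of $\eps$ so that the two summands are supported in $\OO$ for $0\le\tau\le t$ and have disjoint supports for $\tau=t$. The initial data of $U$ are $\varphi=e^{i\langle x,\xi\rangle}a$ and zero.

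The second derivatives of $\mathcal L$ are uniformly bounded. By Taylor's formula, $(\partial_\tau^2+\mathcal L(\D))U=e^{i\langle x,\xi\rangle}h$ with $h$ bounded in $H^1(\R^d)$. So this residual is $O(k^{-1})$ in $H^{-1}(\R^d)$. By the Duhamel formula and \eqref{equiv}, $U(t)$ differs by $O(k^{-1})$ in $L_2$ from $\cos(t\hA^{1/2})\varphi$ if $\mathcal L=L_\eps$, and from $\cos(t(A^0)^{1/2})\varphi$ if $\mathcal L=\mu_2$.

The two values of $V$ differ by $o(1)$. The difference of the two values of $\omega$ tends to $\frac12k_0^{p+1}\mu_{p+2}(e)\mu_2(e)^{-1/2}$. We choose $k_0$ so that this limit is $\pm\pi/t$. Then the sum of the two functions $U(t)$ tends to zero, while each has norm $\|a\|/\sqrt2$. By Theorem~\ref{T:wave}, $(\cos(tB_\eps^{1/2})-\cos(t\hA^{1/2}))\varphi=O(\eps k)$. Hence
$$
\|(\cos(tB_\eps^{1/2})-\cos(t(A^0)^{1/2}))\varphi\|\to\sqrt2\,\|a\|.
$$
On the other hand, $\eps\|\varphi\|_{\mathcal H^s}=O(\eps k^s)\to0$.
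\end{proof}

Scalar operators with a complex Hermitian matrix $g$ and $\mu_3\not\equiv0$ can be found in \cite{BSu05,DSu18}. An example with $p=2$ and $\mu_4\not\equiv0$ is given in the next section.

\section{Applications}\label{S9}

\subsection{The acoustics equation}
Let $n=1$, $b(\D)=\D$, and let $g$ be a real symmetric matrix. Complex conjugation in \eqref{Bloch} shows that $\mu(-\xi)=\mu(\xi)$. So $p=2$, and Theorem~\ref{T:class} gives the following result.

\begin{proposition}
Let $u_\eps$ be the solution of $Q^\eps\partial_t^2u_\eps=\operatorname{div}g^\eps\nabla u_\eps$ in $\OO$ with the Dirichlet condition and the initial data as in \eqref{wave}. Let $u_0$ be the solution of the same problem with $g^0$ and $1$ in place of $g^\eps$ and $Q^\eps$. Then
$$
\|u_\eps(t)-u_0(t)\|_{L_2(\OO)}\le C\eps(1+|t|)\bigl(\|\varphi\|_{\mathcal H^{3/2}}+\|\psi\|_{\mathcal H^{1/2}}\bigr).
$$
\end{proposition}

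Consider a layered medium: $Q=1$ and $g=g_1(x_1)\mathbf 1_d$, where $g_1$ is not constant. Let $\underline{g_1}$ be the harmonic mean of $g_1$, and let $\Lambda_1$ be the periodic primitive of $\underline{g_1}/g_1-1$ with zero mean. By the well-known one-dimensional formula (cf.\ \cite{SaSy}), $\mu_4(1,0,\dots,0)=-\underline{g_1}\,\overline{\Lambda_1^2}<0$. By Proposition~\ref{P:smooth}, for such a medium the exponent $3/2$ is sharp in every domain.

\subsection{The system of elasticity}
Let $n=d$, and let $b(\D)u$ be the vector formed by the components of the strain tensor. Then the assumptions of Section~\ref{S1} hold for arbitrary bounded and positive definite periodic elastic moduli and density; see \cite{BSu03}. So Theorems~\ref{T:res}, \ref{T:wave}, \ref{T:H1}, and \ref{T:class} apply to a clamped body made of a periodic composite. The moduli may be discontinuous, and no assumption on the multiplicities of the acoustic branches is needed.

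\begin{thebibliography}{BSu03}

\bibitem[BG]{BG} A.~Benoit, A.~Gloria, \emph{Long-time homogenization and asymptotic ballistic transport of classical waves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{52} (2019).

\bibitem[BeLP]{BeLP} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou, \emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.

\bibitem[BSu1]{BSu03} M.~Sh.~Birman, T.~A.~Suslina, \emph{Second order periodic differential operators. Threshold properties and homogenization}, St. Petersburg Math. J. \textbf{15} (2004).

\bibitem[BSu2]{BSu05} M.~Sh.~Birman, T.~A.~Suslina, \emph{Homogenization with corrector term for periodic elliptic differential operators}, St. Petersburg Math. J. \textbf{17} (2006).

\bibitem[BSu3]{BSu08} M.~Sh.~Birman, T.~A.~Suslina, \emph{Operator error estimates in the homogenization problem for nonstationary periodic equations}, St. Petersburg Math. J. \textbf{20} (2009).

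\bibitem[CZ]{CZ} C.~Castro, E.~Zuazua, \emph{Low frequency asymptotic analysis of a string with rapidly oscillating density}, SIAM J. Appl. Math. \textbf{60} (2000).

\bibitem[CG]{CG} R.~Cornaggia, B.~B.~Guzina, \emph{Second-order homogenization of boundary and transmission conditions for one-dimensional waves in periodic media}, Int. J. Solids Struct. \textbf{188--189} (2020).

\bibitem[DLS]{DLS} T.~Dohnal, A.~Lamacz, B.~Schweizer, \emph{Bloch-wave homogenization on large time scales and dispersive effective wave equations}, Multiscale Model. Simul. \textbf{12} (2014).

\bibitem[DSu1]{DSu18} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Spectral approach to homogenization of hyperbolic equations with periodic coefficients}, J. Differential Equations \textbf{264} (2018).

\bibitem[DSu2]{DSu21} M.~A.~Dorodnyi, T.~A.~Suslina, \emph{Homogenization of hyperbolic equations with periodic coefficients in $\R^d$: sharpness of the results}, St. Petersburg Math. J. \textbf{32} (2021).

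\bibitem[DGR]{DGR} M.~Duerinckx, A.~Gloria, M.~Ruf, \emph{A spectral ansatz for the long-time homogenization of the wave equation}, arXiv:2303.07684.

\bibitem[GWW]{GWW} J.~Geng, S.~Wang, W.~Wang, \emph{Uniform boundary observability for periodic waves, I: up to the $\eps^{-1}$ eigenvalue scale}, arXiv:2610.33547.

\bibitem[HZ]{HZ} Z.~Huang, J.~Zhuge, \emph{Uniform boundary observability for periodic wave equations with low frequency exponent $4/3$}, arXiv:2611.04661.

\bibitem[K1]{K} T.~Kato, \emph{Perturbation theory for linear operators}, Springer, 1966.

\bibitem[K2]{K66} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966).

\bibitem[KLS]{KLS} C.~E.~Kenig, F.~Lin, Z.~Shen, \emph{Estimates of eigenvalues and eigenfunctions in periodic homogenization}, J. Eur. Math. Soc. \textbf{15} (2013).

\bibitem[LLT]{LLT} I.~Lasiecka, J.-L.~Lions, R.~Triggiani, \emph{Non homogeneous boundary value problems for second order hyperbolic operators}, J. Math. Pures Appl. \textbf{65} (1986).

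\bibitem[Le]{Le} G.~Lebeau, \emph{The wave equation with oscillating density: observability at low frequency}, ESAIM Control Optim. Calc. Var. \textbf{5} (2000).

\bibitem[LS]{LS} F.~Lin, Z.~Shen, \emph{Uniform boundary controllability and homogenization of wave equations}, J. Eur. Math. Soc. \textbf{24} (2022).

\bibitem[McL]{McL} W.~McLean, \emph{Strongly elliptic systems and boundary integral equations}, Cambridge Univ. Press, 2000.

\bibitem[M1]{M20} Yu.~M.~Meshkova, \emph{On homogenization of the first initial-boundary value problem for periodic hyperbolic systems}, Appl. Anal. \textbf{99} (2020).

\bibitem[M2]{M21} Yu.~M.~Meshkova, \emph{On operator error estimates for homogenization of hyperbolic systems with periodic coefficients}, J. Spectr. Theory \textbf{11} (2021).

\bibitem[M3]{M23} Yu.~M.~Meshkova, \emph{Variations on the theme of the Trotter--Kato theorem for homogenization of periodic hyperbolic systems}, Russ. J. Math. Phys. \textbf{30} (2023).

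\bibitem[MSu]{MSu} Yu.~M.~Meshkova, T.~A.~Suslina, \emph{Two-parametric error estimates in homogenization of second order elliptic systems in $\R^d$ including lower order terms}, arXiv preprint, September 2015.

\bibitem[SaSy]{SaSy} F.~Santosa, W.~W.~Symes, \emph{A dispersive effective medium for wave propagation in periodic composites}, SIAM J. Appl. Math. \textbf{51} (1991).

\bibitem[Su1]{Su16} T.~A.~Suslina, \emph{Homogenization of elliptic operators with periodic coefficients in dependence of the spectral parameter}, St. Petersburg Math. J. \textbf{27} (2016).

\bibitem[Su2]{Su17} T.~A.~Suslina, \emph{Spectral approach to homogenization of nonstationary Schr\"odinger-type equations}, J. Math. Anal. Appl. \textbf{446} (2017).

\bibitem[ZhKO]{ZhKO} V.~V.~Zhikov, S.~M.~Kozlov, O.~A.~Oleinik, \emph{Homogenization of differential operators and integral functionals}, Springer, 1994.

\end{thebibliography}

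\end{document}
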